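\documentclass{amsart}
\usepackage[a4paper,hmargin=2.8cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\rrn}{\mathbb{R}^{n+1}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\ptl}{\partial}
\newcommand{\Sg}{\Sigma}
\newcommand{\var}{\varphi}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ind}{\mathcal{I}}
\newcommand{\lip}{\mathcal{L}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\escpr}[1]{\langle #1\rangle}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
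\numberwithin{equation}{section}

\begin{document}

\title[Anisotropic stability in convex cones without compactness]{Anisotropic stable hypersurfaces with free boundary in convex solid cones: the noncompact and singular cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cc\subset\rrn$, $n\geq2$, be any convex solid cone and $K$ a smooth strictly convex body, not necessarily symmetric. We prove that a properly embedded hypersurface with free boundary in $\cc$, nonzero constant anisotropic mean curvature and finite index is compact, and that its components lie in Wulff shapes. For stable hypersurfaces the Wulff shape is characterized in a larger class, which contains all the compact immersions and allows singular sets of zero capacity, also at the vertex and the edges of $\cc$. No bound on the dimension, the curvature or the area growth is assumed.
\end{abstract}

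\maketitle

\section{Introduction}

A smooth strictly convex body $K\subset\rrn$ with support function $h_K$ assigns to a hypersurface $\Sg$ with unit normal $N$ the \emph{anisotropic area} $A_K(\Sg):=\int_\Sg h_K(N)\,d\Sg$. This paper deals with the second order minima of $A_K$ under a volume constraint, when $\Sg$ lies in a convex solid cone $\cc$ and $\ptl\Sg$ moves freely on $\ptl\cc$. These \emph{anisotropic stable hypersurfaces} have constant anisotropic mean curvature $H_K$. The model is the part of the \emph{Wulff shape} $\ptl K$ inside $\cc$, which is a global minimizer \cite{milman-rotem,cros}.

Much is known for compact $\Sg$. In $\rrn$, the theorem of Barbosa and do Carmo~\cite{bdc} on stable spheres was extended to $A_K$ by Palmer~\cite{palmer} and Winklmann~\cite{winklmann}. Ritor\'e and Rosales~\cite{cones} treated the Euclidean area in smooth convex cones, and Guo and Xia~\cite{guo-xia} the anisotropic problem in a half-space. Our starting point is the theorem of Rosales~\cite[Thm.~4.7]{rosales}: a compact, connected, two-sided, anisotropic stable hypersurface immersed in a convex cone, and staying away from the vertex and the other singular points of $\ptl\cc$, lies in a Wulff shape. For compact embedded hypersurfaces Jia, Wang, Xia and Zhang~\cite{jwxz} reached this conclusion without stability. They also allowed $\Sg$ to meet the edges of $\cc$, but only for the Euclidean area.

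Removing compactness leads to a question of do Carmo~\cite{docarmo}: must a complete noncompact stable hypersurface of constant mean curvature in $\rrn$ be minimal? For immersions the answer is affirmative in low dimensions, see Wang~\cite{wang} for $n\leq6$ and \cite{eleven} for $n\leq 11$. Versions with boundary are studied in \cite{hong-saturnino,freeboundary}. In all dimensions, Ilias, Nelli and Soret~\cite{ins} settled the properly embedded case with bounded curvature, and Niu~\cite{niu} recently removed the curvature bound. These results concern the Euclidean area. For $A_K$, Pontuale~\cite{pontuale} proved that a stable hypersurface has only one end if $n\leq6$ and the Hessian of $h_K$ is suitably pinched.

Our main result, Theorem~\ref{th:main}, holds for every $n\geq 2$, every $K$ and every convex cone. It contains the following statement.
\begin{quotation}
\emph{Let $\Sg$ be a connected two-sided hypersurface, properly immersed with free boundary in a convex solid cone, and embedded outside a compact set. If $\Sg$ is anisotropic stable and $H_K\neq0$, then $\Sg$ is compact and lies in a translated and dilated copy of $\ptl K$.}
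\end{quotation}
A compact stationary hypersurface always has $H_K\neq0$, so this includes the theorem of Rosales. The full statement goes further in two ways. First, $\Sg$ may have a singular set of zero capacity. In particular it may pass through the vertex and cross the edges of $\cc$. Second, embeddedness at infinity is replaced by a weaker condition, namely that the flat norm of $\Sg$ in large balls grows subexponentially. For properly embedded hypersurfaces we show in Corollary~\ref{cor:embedded} that finite index can take the place of stability. Niu's theorem is the case where $\cc=\rrn$ and $K$ is the round ball. The conditions $H_K\neq 0$ and finite index cannot be dropped. We have not been able to decide whether the growth condition is needed for proper immersions, see Remark~\ref{re:sharp}.

The main difficulty is to bound the area of $\Sg$ in large balls. Niu's argument rests on a differential inequality for the inscribed radius, obtained by reflecting in the bisector of two contact points of a ball. A general Wulff shape has no such reflections. Moreover, if $K$ is not centrally symmetric, two nearby sheets with opposite orientations solve different equations and cannot be compared by the maximum principle. Our proof uses only the divergence theorem and the stability inequality. We measure distances with the norm whose unit ball is the \emph{difference body} $K-K$, and construct a tangent vector field $U$ whose radial component controls the squared tilt of $\Sg$ with respect to the spheres of this norm, for both orientations at once (Lemma~\ref{lem:tilt}). For symmetric integrands this type of positivity goes back to Allard~\cite{allard}, see also \cite[Sect.~3]{kolasinski-santilli}. The large terms in $\divv_\Sg U$ are linear in $N$, so they cancel between consecutive sheets. This bounds the tilt, and then stability bounds the curvature. A second integration of $\divv_\Sg U$, with a weight that undoes the cancellation, bounds the area. The boundary terms are absorbed by placing the center of the balls deep inside the cone.

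Once $\Sg$ is known to be bounded, we use the deformation of Wente~\cite{wente} and Palmer~\cite{palmer}, as Rosales did. We need it at the level of test functions, since it may not be realized by a flow near the singular set.

Section~\ref{sec:prelimi} fixes the notation and the class of hypersurfaces. Section~\ref{sec:index} is devoted to the index form and Section~\ref{sec:area} to the area estimate. The classification results are proved in Section~\ref{sec:main}.

\section{Preliminaries}
\label{sec:prelimi}

Throughout the paper $n\geq2$, and $\bb_R$ is the open Euclidean ball of radius $R$ about $0$. A \emph{smooth strictly convex body} is a compact convex set $K\subset\rrn$ with $0$ in its interior and whose boundary is smooth with positive principal curvatures. The gradient $\pi_K:=\nabla h_K$ sends $w\in\sph^n$ to the point of $\ptl K$ with outer normal $w$. For some $\rho>0$ the function $h_K-\rho\,|\cdot|$ is convex, and so
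\begin{equation}
\label{eq:convex}
\escpr{\pi_K(w)-\pi_K(w'),w}\geq\frac{\rho}{2}\,|w-w'|^2,\qquad w,w'\in\sph^n.
\end{equation}

Let $\Sg$ be a smooth immersed hypersurface with unit normal $N$ and shape operator $B:=-dN$. We write $p$ for the position vector and $X^\top$ for the tangent part of $X$. For $O\subset\rrn$, the set $\Sg\cap O$ is the preimage of $O$ under the immersion. Integrals are taken with respect to the Euclidean measures of $\Sg$ and $\ptl\Sg$. As in \cite{rosales} we set
\[
N_K:=\pi_K(N),\quad \var_K:=h_K(N)=\escpr{N_K,N},\quad B_K:=-dN_K=Q\circ B,\quad nH_K:=\tr B_K,
\]
where $Q:=(d\pi_K)_N$ is symmetric and positive definite on $T\Sg$. Since $B_K$ is conjugate to $Q^{1/2}BQ^{1/2}$, there is $c=c(K)$ such that
\begin{equation}
\label{eq:trace}
|B|^2\leq c\tr(B_K^2),\qquad nH_K^2\leq\tr(B_K^2).
\end{equation}
Equality holds in the second inequality only if $B_K=H_K\,\mathrm{Id}$.

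For two maps $X,Y:\Sg\to\rrn$ the vector field
\[
T(X,Y):=\escpr{Y,N}\,X-\escpr{X,N}\,Y
\]
is tangent to $\Sg$. The symmetry of $B$ gives
\[
\divv_\Sg T(X,Y)=\escpr{Y,N}\divv_\Sg X-\escpr{X,N}\divv_\Sg Y+\escpr{D_{X^\top}Y-D_{Y^\top}X,N}.
\]
In particular, for fixed $a\in\rrn$,
\begin{equation}
\label{eq:divT}
\divv_\Sg T(a,N_K)=nH_K\escpr{a,N},\qquad \divv_\Sg T(p-a,N_K)=n\var_K+nH_K\escpr{p-a,N}.
\end{equation}

A \emph{convex solid cone} is a nonempty open convex set $\cc\subseteq\rrn$ invariant under dilations about $0$. We assume no regularity of $\ptl\cc$ and we allow $\cc=\rrn$. A point of $\ptl\cc$ is \emph{regular} if $\ptl\cc$ is a smooth hypersurface near it. At regular points we have the inner unit normal $\xi$ and the second fundamental form $\II(v,w):=-\escpr{D_v\xi,w}$. They satisfy $\II\geq0$, $\escpr{p,\xi}=0$ and $\II(p,\cdot)=0$.

By a \emph{hypersurface in $\cc$} we mean a nonempty, smooth, two-sided hypersurface $\Sg$ immersed in $\overline\cc$, such that $\Sg\cap\ptl\cc=\ptl\Sg$ and this set, possibly empty, consists of regular points. We do not require $\Sg$ to be connected or complete. Thus singular points are simply left out of $\Sg$. We call $\Sg$ \emph{anisotropic stationary} if $H_K$ is constant and $\escpr{N_K,\xi}=0$ along $\ptl\Sg$. These are the Euler--Lagrange equations of our problem \cite[Prop.~4.1]{rosales}.

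Let $\nu$ be the inner conormal of $\ptl\Sg$, and write $\xi=(\cos\theta)\,\nu+(\sin\theta)\,N$, where $\cos\theta\geq0$. If $\Sg$ is stationary, then $\escpr{N_K,\nu}\cos\theta+\var_K\sin\theta=0$. Hence $\cos\theta$ is bounded below by a positive constant depending only on $K$. A tangent vector $V$ satisfies $\escpr{V,\nu}=\escpr{V,\xi}/\cos\theta$, so that
\begin{equation}
\label{eq:conormal}
\escpr{T(X,N_K),\nu}=\frac{\var_K}{\cos\theta}\,\escpr{X,\xi}\quad\text{along }\ptl\Sg.
\end{equation}

We say that $\Sg$ is \emph{almost proper} if, for every $R>0$, the set $\Sg\cap\bb_R$ has finite area and there are compactly supported Lipschitz functions $\zeta_k:\Sg\to[0,1]$ with
\begin{equation}
\label{eq:zeta}
\zeta_k\to1\ \text{ pointwise on }\Sg\cap\bb_R,\qquad\int_{\Sg\cap\bb_R}|\nabla_\Sg\zeta_k|^2\to0.
\end{equation}
Here and below, compact supports may meet $\ptl\Sg$. Every proper immersion into $\rrn$ is almost proper. The next example is the usual capacity argument, see \cite[Sect.~4.7]{evans-gariepy} and \cite{morgan-ritore}.

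\begin{example}
\label{ex:singular}
Let $S\subset\rrn$ be closed with locally finite $\hh^{n-2}$ measure. Suppose that $\Sg$ is properly immersed in $\rrn\setminus S$, and that its area in balls of radius $r\leq1$ centered on $S$ is at most $c\,r^n$, with $c$ locally bounded. Then $\Sg$ is almost proper.

Indeed, put $S':=S\cap\overline\bb_{R+1}$. We can cover $S'$ by finitely many arbitrarily small balls with $\sum r_i^{n-2}$ uniformly bounded. The maximum of the corresponding cutoff functions equals $1$ near $S'$, and its Dirichlet energy on $\Sg$ is bounded by a fixed number $E$. Choose such functions $f_j$ successively, with supports shrinking to $S'$ and with $f_j=1$ on the support of $f_{j+1}$. Then $1-(f_1+\dots+f_k)/k$ has energy at most $E/k$. Multiplying by a cutoff function between $\bb_R$ and $\bb_{R+1}$ we get $\zeta_k$.

This applies to a smooth hypersurface passing through the vertex of a cone which is smooth elsewhere, or crossing transversally the edges of a polyhedral cone.
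\end{example}

Let $\lip$ be the space of bounded, locally Lipschitz functions on $\Sg$ with $\int_\Sg(u^2+|\nabla_\Sg u|^2)<\infty$. If $\Sg$ is almost proper, any $u\in\lip$ is approximated in $H^1$ by first cutting it off outside a large ball and then multiplying by $\zeta_k$. Together with Fatou's lemma, this extends to $\lip$ the inequalities that we prove for compactly supported functions.

\begin{lemma}
\label{lem:trace}
Let $\Sg$ be an almost proper, anisotropic stationary hypersurface in $\cc$. Then
\begin{equation}
\label{eq:boundary}
\int_{\ptl\Sg}u^2\leq c\int_\Sg\big(u^2+|\nabla_\Sg u|^2\big),\qquad u\in\lip,
\end{equation}
where $c=c(K,\cc,H_K)$. Moreover, $\int_\Sg\divv_\Sg V=-\int_{\ptl\Sg}\escpr{V,\nu}$ for any bounded, locally Lipschitz tangent field $V$ that vanishes outside a ball and has integrable divergence.
\end{lemma}

\begin{proof}
Take the center $a$ of a unit ball contained in $\cc$, so that $\escpr{a,\xi}\geq1$. If $u$ has compact support, \eqref{eq:boundary} follows from the divergence theorem for $u^2\,T(a,N_K)$, by \eqref{eq:divT} and \eqref{eq:conormal}. It extends to $\lip$ by approximation. In particular $\ptl\Sg$ has finite measure in every ball. For the last claim, apply the divergence theorem to $\zeta_kV$ and note that $\int_{\Sg\cap\bb_R}|\nabla_\Sg\zeta_k|\to0$.
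\end{proof}

We measure the size of $\Sg$ at infinity, taking cancellations into account, by the flat norm
\[
\Phi(R):=\sup\Big\{\int_\Sg\escpr{X,N}\ ;\ X\in C^\infty_c(\bb_R,\rrn),\ |X|\leq1,\ |\divv X|\leq1\Big\}.
\]
We say that $\Sg$ has \emph{subexponential flux} if $\liminf_{R\to\infty}R^{-1}\log(1+\Phi(R))=0$.

\begin{lemma}
\label{lem:flux}
An almost proper hypersurface $\Sg$ in $\cc$ has subexponential flux in each of these cases:
\begin{itemize}
\item[(i)] $\area(\Sg\cap\bb_R)$ grows subexponentially, for instance if $\Sg$ is bounded;
\item[(ii)] $\Sg$ is embedded and agrees, up to an $\hh^n$-null set, with the reduced boundary in $\cc$ of a set $E\subset\cc$ of locally finite perimeter, and $N$ is the outer normal of $E$;
\item[(iii)] $\Sg$ is connected, properly immersed, and embedded outside a compact set.
\end{itemize}
\end{lemma}

\begin{proof}
Case (i) is clear since $\Phi(R)\leq\area(\Sg\cap\bb_R)$. In case (ii) the Gauss--Green formula gives $\Phi(R)\leq|\bb_R|+\hh^n(\ptl\cc\cap\bb_R)\leq c\,R^{n+1}$ for $R\geq 1$.

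In case (iii) we may suppose that $\Sg$ is unbounded. Choose a large $R_0$ such that $\Sg\setminus\bb_{R_0}$ is embedded and $\ptl\bb_{R_0}$ is transversal to $\Sg$ and $\ptl\Sg$. Every component of $\Sg\setminus\bb_{R_0}$ meets the compact manifold $\Sg\cap\ptl\bb_{R_0}$, so there are finitely many of them. The interior $\Gamma$ of one component is a connected hypersurface, embedded as a closed subset of $O:=\cc\setminus\overline\bb_{R_0}$. Since $\cc$ is convex and $n\geq2$, the set $O$ is simply connected. Hence $\Gamma$ divides $O$ into two domains, and $N$ is the outer normal of one of them. As in (ii), the contribution of $\Gamma$ to $\Phi(R)$ is at most $|\bb_R|+\hh^n(\ptl O\cap\bb_R)$. So $\Phi$ grows polynomially.
\end{proof}

\section{The index form}
\label{sec:index}

Let $\Sg$ be an anisotropic stationary hypersurface in $\cc$. An \emph{admissible variation} is a smooth family of immersions $\psi_t$, each of them a hypersurface in $\cc$, which agree with the given one for $t=0$ and outside a fixed compact subset of $\Sg$. We denote by $A_K(t)$ the anisotropic area of the image of that subset. The volume $V(t)$ is determined up to a constant by $V'(t)=\int\escpr{\ptl_t\psi_t,N_t}\,d\Sg_t$. We call $\Sg$ \emph{anisotropic stable} if $A_K''(0)\geq0$ for all the admissible variations with $V$ constant.

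The \emph{index form} of $\Sg$ is
\[
\ind(u,v):=\int_\Sg\Big(\var_K^2\,\escpr{Q\nabla_\Sg u,\nabla_\Sg v}-\tr(B_K^2)\,\var_K\,uv\Big)-\int_{\ptl\Sg}\kappa\,uv,\qquad\kappa:=\frac{\II(N_K,N_K)}{\cos\theta}\,\var_K\geq0.
\]
The \emph{index} of $\Sg$ is the supremum of the dimensions of the subspaces of $C_c^\infty(\Sg)$ on which $\ind$ is negative definite. The next formula is a form of the known second variation formula, see \cite[Prop.~3.5]{guo-xia}, and \cite[Prop.~4.4]{rosales} for $u=1$. We include a short derivation.

\begin{proposition}
\label{prop:second}
An admissible variation with initial velocity $u\,N_K$ satisfies
\[
(A_K+nH_KV)''(0)=\ind(u,u).
\]
If $\Sg$ is anisotropic stable, then $\ind(u,u)\geq0$ for any compactly supported Lipschitz function with $\int_\Sg u\,\var_K=0$. In particular the index of $\Sg$ is at most one.
\end{proposition}

\begin{proof}
Consider first the maps $p+tu\,N_K$, which need not be admissible. Put $G:=\mathrm{Id}-tuB_K$ and let $\ell$ be the tangent field with $G^*\ell=\nabla_\Sg u$. The differential is $v\mapsto Gv+t\escpr{\ell,Gv}N_K$. So the product of the unit normal and the Jacobian equals
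\[
(\det G)\,(N+tw),\qquad w:=\escpr{\ell,N_K}\,N-\var_K\,\ell.
\]
As $\escpr{N_K,w}=0$, we obtain
\[
A_K(t)=\int_\Sg(\det G)\Big(\var_K+\frac{t^2}{2}\,\var_K^2\,\escpr{Q\nabla_\Sg u,\nabla_\Sg u}\Big)+O(t^3),\qquad V'(t)=\int_\Sg u\,\var_K\det G.
\]
Now $\det G=1-tu\,nH_K+\frac12t^2u^2\big(n^2H_K^2-\tr(B_K^2)\big)+O(t^3)$. Hence $(A_K+nH_KV)''(0)$ is the integral over $\Sg$ in $\ind(u,u)$.

For a variation with acceleration $Z$ we must add the first variation of $A_K+nH_KV$ in the direction $Z$. By \cite[Prop.~3.2]{rosales} this is $-\int_{\ptl\Sg}\escpr{T(Z,N_K),\nu}$. Admissibility gives $\escpr{Z,\xi}=u^2\,\II(N_K,N_K)$, and the formula follows from \eqref{eq:conormal}.

Let $u,u_0\in C_c^\infty(\Sg)$ with $\int_\Sg u\,\var_K=0$ and $\int_\Sg u_0\,\var_K=1$. Near their supports take an ambient metric for which $\ptl\cc$ is totally geodesic, and consider the immersions $\exp((tu+ru_0)N_K)$. The implicit function theorem provides $r(t)$, with $r(0)=r'(0)=0$, that keeps the volume constant. Thus stability yields $\ind(u,u)\geq0$. The Lipschitz case follows by density.
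\end{proof}

\begin{lemma}
\label{lem:exterior}
Let $\Sg$ be almost proper and anisotropic stationary, with $H_K\neq0$ and finite index. There are a compact set $\Sg_0\subset\Sg$ and a constant $c$ such that
\begin{equation}
\label{eq:exterior}
\int_\Sg(1+|B|^2)\,u^2+\int_{\ptl\Sg}\kappa\,u^2\leq c\int_\Sg|\nabla_\Sg u|^2
\end{equation}
for any $u\in\lip$ vanishing near $\Sg_0$. Moreover, for any $u\in\lip$,
\begin{equation}
\label{eq:global}
\int_\Sg(1+|B|^2)\,u^2+\int_{\ptl\Sg}\kappa\,u^2\leq c\int_\Sg|\nabla_\Sg u|^2+c\,\sup_\Sg u^2.
\end{equation}
\end{lemma}

\begin{proof}
There is a compact set $\Sg_0$ such that $\ind\geq0$ on $C_c^\infty(\Sg\setminus\Sg_0)$. Otherwise there would be infinitely many functions with disjoint supports and $\ind(u,u)<0$. By \eqref{eq:trace} and $H_K\neq 0$ we get \eqref{eq:exterior} for compactly supported functions, and then by approximation. To prove \eqref{eq:global}, apply \eqref{eq:exterior} to $\eta u$, where $\eta$ is a fixed smooth function that vanishes near $\Sg_0$ and equals $1$ outside a compact subset of $\Sg$.
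\end{proof}

Our last identity expresses the invariance of $\cc$ under dilations.

\begin{lemma}
\label{lem:dilation}
Let $\Sg$ be anisotropic stationary and $\sigma:=\escpr{p,N}/\var_K$. Then $\ind(\sigma,v)=nH_K\int_\Sg v\,\var_K$ for any compactly supported Lipschitz function $v$.
\end{lemma}

\begin{proof}
Put $s:=\escpr{p,N}$ and $W:=T(p,N_K)=\var_K\,p-sN_K$. From $\nabla_\Sg s=-Bp^\top$ and $\nabla_\Sg\var_K=-BN_K^\top$ we get $\var_K^2\,Q\nabla_\Sg\sigma=-B_KW$. We also get
\[
(D_wW)^\top=\var_K\,w+sB_Kw-\escpr{BN_K^\top,w}\,p^\top+\escpr{Bp^\top,w}\,N_K^\top,\qquad w\in T\Sg.
\]
Since $B_K=-dN_K$, it satisfies the Codazzi equation. Its trace is constant, so $\divv_\Sg(B_KW)$ is the trace of $w\mapsto B_K(D_wW)^\top$. The last two terms above cancel in this trace, because $BQB$ is symmetric. Hence
\[
\divv_\Sg(B_KW)=nH_K\,\var_K+s\tr(B_K^2).
\]
By \eqref{eq:conormal} the field $W$ is tangent to $\ptl\Sg$. Differentiating $\escpr{N_K,\xi}=0$ along $W$, and using $\II(p,\cdot)=0$, we find $\escpr{B_KW,\xi}=s\,\II(N_K,N_K)$. This means that $\escpr{B_KW,\nu}=\kappa\,\sigma$. An integration by parts finishes the proof.
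\end{proof}

\section{An area estimate for hypersurfaces of finite index}
\label{sec:area}

The difference body $K-K$ has support function $h_K(w)+h_K(-w)$. So it is smooth, strictly convex and centrally symmetric. Let $\gamma$ be the norm with unit ball $K-K$. For $y\neq0$ define
\[
e(y):=\frac{\nabla\gamma(y)}{|\nabla\gamma(y)|},\qquad q^\pm(y):=\pi_K(\pm e(y)).
\]
These maps are smooth and $0$-homogeneous. The point of $\ptl(K-K)$ with outer normal $e(y)$ is both $y/\gamma(y)$ and $q^+(y)-q^-(y)$. Therefore
\begin{equation}
\label{eq:diameter}
y=\gamma(y)\,\big(q^+(y)-q^-(y)\big).
\end{equation}
The following lemma is the reason why no symmetry of $K$ is needed.

\begin{lemma}
\label{lem:tilt}
Let $y\neq0$, $w\in\sph^n$ and $z:=\pi_K(w)$. Denote by $\tau$ the length of the projection of $\nabla\gamma(y)$ onto $w^\bot$, and set
\[
U:=\escpr{z-q^-(y),w}\,y-\escpr{y,w}\,\big(z-q^-(y)\big).
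\]
Then $|U|\leq c\,\gamma(y)\,\tau$ and $\escpr{U,\nabla\gamma(y)}\geq c^{-1}\gamma(y)\,\tau^2$, where $c=c(K)>0$.
\end{lemma}

\begin{proof}
We omit the argument $y$. The number $\delta:=\min\{|w-e|,|w+e|\}$ is comparable with $\tau$. By \eqref{eq:diameter}, the vector $U$ does not change if we replace $q^-$ by any point of the segment $[q^-,q^+]$. Using the two endpoints, we get $|U|\leq2|y|\min|z-q^\pm|\leq c\,\gamma\,\delta$.

Since $z\in K$ we have $\escpr{q^-,e}\leq\escpr{z,e}\leq\escpr{q^+,e}$. Hence there is $\mu\in[0,1]$ such that $z-\mu q^+-(1-\mu)q^-$ is orthogonal to $\nabla\gamma$. Using this point of the segment, the identity $\escpr{y,\nabla\gamma}=\gamma$ and \eqref{eq:convex}, we conclude that
\[
\escpr{U,\nabla\gamma}=\gamma\,\big(\mu\escpr{z-q^+,w}+(1-\mu)\escpr{z-q^-,w}\big)\geq\frac\rho2\,\gamma\,\delta^2.\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:area}
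Let $\Sg$ be an almost proper, anisotropic stationary hypersurface in a convex solid cone, with $H_K\neq0$ and finite index. There is a constant $c$ such that
\[
\area(\Sg\cap\bb_r)\leq c\,r^2\,\big(1+\Phi(cr)\big),\quad\text{for all large }r.
\]
\end{proposition}

\begin{proof}
Let $L\geq1$ be a number to be chosen at the end. Take the center $o$ of a ball of radius $L$ contained in $\cc$, and put $y:=p-o$. By convexity,
\begin{equation}
\label{eq:deep}
\escpr{y,\xi}\leq-L\quad\text{along }\ptl\Sg.
\end{equation}
We write $\gamma=\gamma(y)$, $q=q^-(y)$ and $\tau=|\nabla_\Sg\gamma|$. Take $R\geq L$ such that $\Sg\cap\{\gamma=R\}$ has zero area. This excludes only countably many values. Define
\[
f:=(R^2-\gamma^2)_+,\qquad\Sg_R:=\Sg\cap\{\gamma<R\},\qquad m:=\int_\Sg f+R^4\big(1+\Phi(|o|+c_0R)\big),
\]
where $c_0>\max\{|x|\,;\,\gamma(x)=1\}$ is fixed. Note that $m<\infty$. Until $L$ is chosen, the constants $c$ may depend on $\Sg$ and $K$, but not on $o$, $L$ or $R$.

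Consider the locally Lipschitz tangent fields
\[
W:=T(y,N_K),\qquad W_0:=T(y,q),\qquad U:=W-W_0.
\]
Lemma~\ref{lem:tilt} gives
\begin{equation}
\label{eq:U}
|U|\leq c\,\gamma\,\tau,\qquad\escpr{U,\nabla\gamma}\geq c^{-1}\gamma\,\tau^2.
\end{equation}
For any $C^1$ field $M$ of skew-symmetric matrices on an open set of $\rrn$, the symmetry of $B$ implies
\begin{equation}
\label{eq:skew}
\divv_\Sg(MN)=\sum_{i,j}(\ptl_iM_{ij})\,N_j.
\end{equation}
We have $W_0=MN$ with $M_{ij}:=y_iq_j-y_jq_i$. This matrix is $1$-homogeneous in $y$, so its derivatives are bounded. From \eqref{eq:divT} and \eqref{eq:skew} we deduce that
\begin{equation}
\label{eq:divU}
\divv_\Sg U=nH_K\escpr{y,N}+\beta,\qquad|\beta|\leq c.
\end{equation}

\smallskip
\emph{Step 1: the tilt and the boundary.} By \eqref{eq:skew} we have $\divv_\Sg(fW_0)=\escpr{Z,N}$ almost everywhere on $\Sg$, where $Z_j:=\sum_i\ptl_i(fM_{ij})$. The field $Z$ satisfies $|Z|\leq cR^2$ and is continuous off $\{o\}\cup\{\gamma=R\}$. Since $fM$ is skew-symmetric, $\divv Z=0$ in the sense of distributions. Thus $X:=nH_Kfy+Z$ is supported in $\{\gamma\leq R\}$ and satisfies $|X|+|\divv X|\leq cR^3$. By mollifying $X$ and using dominated convergence, we get
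\begin{equation}
\label{eq:cancel}
\Big|\int_\Sg\escpr{X,N}\Big|\leq cR^3\,\Phi(|o|+c_0R)\leq c\,m.
\end{equation}
On the other hand, since $fW=fU+fW_0$, equation \eqref{eq:divU} yields
\[
\divv_\Sg(fW)=f\beta+\escpr{X,N}-2\gamma\,\escpr{U,\nabla\gamma}\quad\text{a.e. on }\Sg_R.
\]
Lemma~\ref{lem:trace}, together with \eqref{eq:conormal} and \eqref{eq:deep}, shows that $\int_\Sg\divv_\Sg(fW)\geq c^{-1}L\int_{\ptl\Sg}f$. Taking into account \eqref{eq:U} and \eqref{eq:cancel}, we arrive at
\begin{equation}
\label{eq:step1}
\int_{\Sg_R}\gamma^2\tau^2+L\int_{\ptl\Sg}f\leq c\,m.
\end{equation}

\smallskip
\emph{Step 2: the curvature.} We have $f\leq R^2$, and $|\nabla_\Sg f|=2\gamma\tau$ on $\Sg_R$. So \eqref{eq:global} and \eqref{eq:step1} give
\begin{equation}
\label{eq:step2}
\int_\Sg(1+|B|^2)\,f^2\leq c\,m.
\end{equation}

\smallskip
\emph{Step 3: the area.} The function $\chi:=\escpr{\nabla\gamma,N}$ is bounded and satisfies
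\[
|\nabla_\Sg\chi|\leq c\,\big(|B|+\gamma^{-1}\big),\qquad\chi\,\escpr{y,N}=\gamma-\escpr{y,\nabla_\Sg\gamma}\geq\gamma-c\,\gamma\,\tau.
\]
The field $\chi U$ is locally Lipschitz on $\Sg$, as it is a smooth function of $(y,N)$ for $y\neq0$ and is $1$-homogeneous in $y$. Almost everywhere on $\Sg_R$,
\[
\divv_\Sg(f\chi U)=nH_K\,f\chi\escpr{y,N}+f\chi\beta-2\chi\gamma\,\escpr{U,\nabla\gamma}+f\escpr{U,\nabla_\Sg\chi}.
\]
This is integrable by \eqref{eq:step2}. We integrate it with Lemma~\ref{lem:trace} and divide by $nH_K\neq0$. Since $|U|\leq c\gamma\tau\leq cR$ on $\Sg_R$, and $\tau\leq c$, it follows that
\[
\int_\Sg f\gamma\leq c\int_\Sg f+c\int_{\Sg_R}\gamma^2\tau^2+c\int_\Sg(1+|B|)\,f\gamma\,\tau+cR\int_{\ptl\Sg}f.
\]
By \eqref{eq:step1}, \eqref{eq:step2} and the Cauchy--Schwarz inequality, the right-hand side is at most $c\,(1+R/L)\,m$. On $\Sg_R$ we have $R-\gamma=f/(R+\gamma)\leq f$, so that $Rf\leq f\gamma+f^2$. Using \eqref{eq:step2} again, and $R\geq L$, we obtain
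\[
R\int_\Sg f\leq c_1\,\frac RL\,m,
\]
with $c_1\geq1$ independent of $o$, $L$ and $R$.

Now choose $L:=2c_1$. Then $\int_\Sg f\leq m/2$, which means that
\[
\int_\Sg f\leq R^4\big(1+\Phi(|o|+c_0R)\big).
\]
As $f\geq3R^2/4$ on $\Sg_{R/2}$ and $\Phi$ is nondecreasing, the proposition follows.
\end{proof}

\section{Anisotropic stable hypersurfaces in convex solid cones}
\label{sec:main}

We can now prove our main result.

\begin{theorem}
\label{th:main}
Let $\cc\subseteq\rrn$, $n\geq2$, be any convex solid cone and $K$ any smooth strictly convex body. Let $\Sg$ be an almost proper, anisotropic stationary hypersurface in $\cc$, with $H_K\neq0$ and subexponential flux.
\begin{itemize}
\item[(i)] If $\Sg$ has finite index, then it is bounded and has finite area. If in addition the immersion is proper, then $\Sg$ is compact.
\item[(ii)] If $\Sg$ is anisotropic stable, then it is connected and $\Sg\subset p_0+\lambda\,(\ptl K)$, where $p_0\in\rrn$ and $\lambda=-1/H_K$.
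\end{itemize}
The hypothesis on the flux holds in all the cases of Lemma~\ref{lem:flux}. If $\Sg$ is bounded, then $H_K\neq0$ holds automatically as well.
\end{theorem}

\begin{proof}
Suppose for a moment that $\Sg$ is bounded. Integrate $\divv_\Sg T(p,N_K)$, using \eqref{eq:divT}, \eqref{eq:conormal} and Lemma~\ref{lem:trace}. We obtain the Minkowski formula of \cite{rosales,jwxz},
\begin{equation}
\label{eq:minkowski}
\int_\Sg\big(\var_K+H_K\escpr{p,N}\big)=0.
\end{equation}
This forces $H_K\neq0$ and proves the last sentence of the statement.

\smallskip
(i). Put $a(r):=\area(\Sg\cap\bb_r)$. Proposition~\ref{prop:area} implies that $\liminf_{r\to\infty}r^{-1}\log(1+a(r))=0$. We now use a standard growth argument, compare \cite{alencar-docarmo,ins}. Inequality \eqref{eq:global} for $u:=\min\{1,(r+1-|p|)_+\}$ gives
\[
a(r)\leq c\,\big(a(r+1)-a(r)\big)+c.
\]
If $a$ were unbounded, then $a(r+1)\geq(1+\frac1{2c})\,a(r)$ for all large $r$, and $a$ would grow exponentially. Therefore $\Sg$ has finite area.

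To see that $\Sg$ is bounded we use a Sobolev inequality, derived as in \cite{chodosh-li,pontuale}. The Michael--Simon inequality~\cite{michael-simon}, after cutting off near the boundary, states that
\[
\Big(\int_\Sg v^{\frac n{n-1}}\Big)^{\frac{n-1}n}\leq c\int_\Sg\big(|\nabla_\Sg v|+|B|\,v\big)+c\int_{\ptl\Sg}v
\]
for any compactly supported Lipschitz function $v\geq0$. Take $v=u^2$, and use \eqref{eq:boundary} and \eqref{eq:exterior}. After approximation we get
\[
\Big(\int_\Sg|u|^{\frac{2n}{n-1}}\Big)^{\frac{n-1}n}\leq c\int_\Sg|\nabla_\Sg u|^2
\]
for any $u\in\lip$ vanishing near $\Sg_0$. Let $b(r):=\area(\Sg\setminus\bb_r)$, which tends to $0$ as $r\to\infty$. If $\Sg_0\subset\bb_r$ and $\varepsilon>0$, the function $u:=\min\{1,(|p|-r)_+/\varepsilon\}$ belongs to $\lip$ and gives
\[
b(r+\varepsilon)^{\frac{n-1}n}\leq c\,\varepsilon^{-2}\,b(r).
\]
Hence $b_j:=b(r+1-2^{-j})$ satisfies $b_{j+1}\leq(c\,4^{j+1}b_j)^{n/(n-1)}$. If $r$ is large then $b_0$ is small, and by induction $b_j\leq4^{-nj}\,b_0$. So $b(r+1)=0$ and $\Sg\subset\overline\bb_{r+1}$. This proves (i).

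\smallskip
(ii). By Proposition~\ref{prop:second} the index is finite. So $\Sg$ is bounded and has finite area by (i). In particular $1\in\lip$, and \eqref{eq:global} shows that $|B|^2$ is integrable on $\Sg$ and $\kappa$ is integrable on $\ptl\Sg$. Thus $\ind$ is well defined on $\lip$. The function $\sigma$ of Lemma~\ref{lem:dilation} belongs to $\lip$, because it is bounded and $|\nabla_\Sg\sigma|\leq c\,|B|$.

Take functions $\zeta_k$ as in \eqref{eq:zeta} for a ball containing $\Sg$. For $u,v\in\lip$ we have $\ind(u,\zeta_kv)\to\ind(u,v)$ and $\ind(\zeta_ku,\zeta_ku)\to\ind(u,u)$. It follows that Lemma~\ref{lem:dilation} holds for any $v\in\lip$. It also follows that
\begin{equation}
\label{eq:stable}
\ind(u,u)\geq0\quad\text{for any }u\in\lip\text{ with }\int_\Sg u\,\var_K=0.
\end{equation}
Indeed, it suffices to apply Proposition~\ref{prop:second} to $\zeta_ku-\varepsilon_ku_0$, where $u_0\in C_c^\infty(\Sg)$ has $\int_\Sg u_0\,\var_K=1$ and $\varepsilon_k:=\int_\Sg\zeta_ku\,\var_K\to0$.

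The characteristic function of a component of $\Sg$ belongs to $\lip$, and $\ind$ is negative on it. If there were two components, a linear combination of their characteristic functions would contradict \eqref{eq:stable}. So $\Sg$ is connected.

Finally take $u:=1+H_K\,\sigma$. By \eqref{eq:minkowski} we have $\int_\Sg u\,\var_K=0$, and then $\ind(\sigma,u)=0$ by Lemma~\ref{lem:dilation}. Consequently,
\[
0\leq\ind(u,u)=\ind(1,1)+H_K\,\ind(\sigma,1)=-\int_\Sg\big(\tr(B_K^2)-nH_K^2\big)\,\var_K-\int_{\ptl\Sg}\kappa.
\]
The right-hand side is the expression found by Rosales in the compact case. From \eqref{eq:trace} and $\kappa\geq0$ we deduce that $B_K=H_K\,\mathrm{Id}$. Hence $p+N_K/H_K$ is a constant $p_0$. As $N_K$ takes values in $\ptl K$, the proof is complete.
\end{proof}

For embedded hypersurfaces we can weaken stability to finite index. We need the Alexandrov type theorem of Jia, Wang, Xia and Zhang~\cite[Thm.~1.4]{jwxz}, due to He, Li, Ma and Ge~\cite{hlmg} when the boundary is empty. It states that a compact, connected, embedded, anisotropic stationary hypersurface in a convex cone, with boundary in the regular part of $\ptl\cc$ and oriented by the outer normal of the bounded region it encloses, lies in $p_0+\lambda\,(\ptl K)$ for some $p_0\in\rrn$ and $\lambda>0$.

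\begin{corollary}
\label{cor:embedded}
Let $\Sg$ be a properly embedded, anisotropic stationary hypersurface of finite index in a convex solid cone $\cc\subseteq\rrn$, $n\geq2$. Then either $H_K=0$, or $\Sg$ is compact and each of its components lies in a translate of $(-1/H_K)\,\ptl K$.
\end{corollary}

\begin{proof}
Suppose that $H_K\neq0$. Every component has finite index, and it has subexponential flux by Lemma~\ref{lem:flux}~(iii). So it is compact by Theorem~\ref{th:main}~(i). There are finitely many components, since $\ind$ is negative on the characteristic function of each one. A component divides $\cc$ into two regions, one of them bounded. If $N$ points out of the bounded region we apply the theorem just quoted. Otherwise we apply it to the body $-K$ and the normal $-N$, which define the same functional.
\end{proof}

\begin{remark}[The sign of $\lambda$]
The factor $\lambda$ in Theorem~\ref{th:main} can be negative. The hypersurface $-\ptl K$ with its inner normal is anisotropic stable in $\rrn$ and has $H_K=1$. If $K$ has no center of symmetry, it is not a positive dilation of $\ptl K$.
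\end{remark}

\begin{remark}[Other convex domains]
The proof of Theorem~\ref{th:main}~(i) uses the geometry of $\cc$ only through $\II\geq0$, inequality \eqref{eq:deep}, and the existence of a vector $a$ with $\escpr{a,\xi}\geq1$. So this part holds in any convex domain that contains a translate of a convex solid cone.
\end{remark}

\begin{remark}[On the hypotheses]
\label{re:sharp}
The alternative $H_K=0$ does occur in Corollary~\ref{cor:embedded}. Hyperplanes of $\rrn$ are stable for every $K$, and for the Euclidean area there are non-flat stable entire minimal graphs when $n\geq8$ \cite{bdg}. Round cylinders show that the index must be assumed finite. We do not know whether the hypothesis on the flux can be removed for properly immersed hypersurfaces. By Theorem~\ref{th:main}, a counterexample would have flux growing at least exponentially. If connected, it would have self-intersections outside every compact set.
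\end{remark}

\end{document}
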